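\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Catex}{\mathrm{Cat}^{\mathrm{ex}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
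\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries\large ADELIC DESCENT BY D\'EVISSAGE TO RESIDUE FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kim's theorem that $E(X)\simeq\lim E(A^{\bullet}_{\red}(X))$ for every localizing invariant $E$ and every finite-dimensional Noetherian scheme $X$. When the cube of adelic module categories is filtered by dimension of support, its $i$-th graded piece is constant in the $i$-th direction. We show that this can be tested on residue fields, where it is read off from the definition of the adeles.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Throughout, $X$ is a Noetherian scheme whose Krull dimension $n$ is finite. The dimension of a point means that of its closure, and $X_i$ is the set of points of dimension $i$. Each nonempty $T\subseteq[n]=\{0,\dots,n\}$ has an adele ring $A(T)$ in the sense of Beilinson \cite{beilinson}, built from the chains of points whose set of dimensions is $T$. Together with $A(\emptyset)=\cO_X$ these rings form a cube. Grouping the vertices by cardinality gives the semi-cosimplicial ring $A^{\bullet}_{\red}(X)$ of reduced adeles. The purpose of this note is to simplify the proof of the following theorem of Kim \cite[Theorem 3.2.1]{kim}.

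\begin{theorem}[Theorem \ref{thm:descent}]\label{thm:main}
For every localizing invariant $E$ with values in a stable $\infty$-category, for instance nonconnective K-theory, the canonical maps
\[
E(X)\longrightarrow\lim_{[r]\in(\Delta_s)_{\le n}}E(A^r_{\red}(X))
\qquad\text{and}\qquad
E(X)\longrightarrow\lim_{\emptyset\ne T\subseteq[n]}E(A(T))
\]
are equivalences.
\end{theorem}

\begin{remark}
As in \cite{kim}, $E$ need not commute with filtered colimits, and nothing further is assumed about $X$.
\end{remark}

The mechanism is visible for a one-dimensional Dedekind domain $R$. Write $F$ for its fraction field and $O=\prod_{\fp}R^{\wedge}_{\fp}$ for its integral adeles. Here are the adelic square and its tensor products with $R/\fp$ and with $F$:
\[
\begin{tikzcd}[sep=small]
R\ar[r]\ar[d]&F\ar[d]\\ O\ar[r]&O\otimes_RF,
\end{tikzcd}
\qquad
\begin{tikzcd}[sep=small]
R/\fp\ar[r]\ar[d,equal]&0\ar[d,equal]\\ R/\fp\ar[r]&0,
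\end{tikzcd}
\qquad
\begin{tikzcd}[sep=small]
F\ar[r,equal]\ar[d]&F\ar[d]\\ O\otimes_RF\ar[r,equal]&O\otimes_RF.
\end{tikzcd}
\]
Over each residue field the square is constant in one direction. The same holds for any $X$: over a point of dimension $i$, the adelic cube is constant in direction $i$ (Lemma \ref{lem:adeles}). This is the only computation with adeles that the proof needs.

The rest of the argument applies to arbitrary sheaves of $\cO_X$-algebras $B$. Dimension of support on $X$ defines subcategories $\Perf_{\le i}(B)$ of $\Perf(B)$. If a map $B\to B'$ is an equivalence over the residue fields of the points of $X_i$, it induces an equivalence on $\Perf_{\le i}/\Perf_{\le i-1}$ (Proposition \ref{prop:excision}). So the cube $E(A(-))$ has a finite filtration whose graded pieces are each constant in some direction. Such a cube is a limit diagram.

The filtration is taken from \cite{kim}, as is the passage from cubes to semi-cosimplicial objects. The bulk of Kim's proof identifies the quotient $\Perf_{\le i}(A(T))/\Perf_{\le i-1}(A(T))$ for $T\subseteq[i-1]$. It computes right adjoints and kernels on Ind-categories, first for $T=\emptyset$ and then, through a decomposition of $A(T\cup\{i\})\otimes C$, for the other $T$. This relies on Balmer's description of $\Perf_{\le i}(X)/\Perf_{\le i-1}(X)$ \cite{balmer}, on Bhatt's theorem about perfect complexes over infinite products \cite{bhatt}, and on flatness of completions of non-Noetherian algebras \cite{yekutieli}. A reduction to the residue field occurs there as a last step, to compare a ring with its completion. We make that reduction at the outset, on the morphism groups of the quotient categories. The products in the definition of the adeles then have at most one nonzero factor and the inverse limits are constant, so none of these computations or theorems is needed. Kim's exact sequences come out as a by-product (Remark \ref{rmk:sequences}). The later descent theorems of Kim \cite{kim2} and Konovalov \cite{konovalov} concern different cubes, made of completed dualizable categories and of nuclear modules respectively.

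The techniques we use are classical. Proposition \ref{prop:excision} is a variant of the excision theorem of Thomason--Trobaugh \cite[Theorem 2.6.3]{tt}, and its use of compactness and fractions follows Neeman's proof of the localization theorem \cite{neeman}. D\'evissage to residue fields is the usual way to see that the adelic complex of a sheaf is a resolution; compare \cite[Theorem 4.1.1]{huber} and the tensor-triangular counterpart \cite[Theorem 8.1]{bg}. None of these four results is used below.

\section{Background on categories and adeles}

This section states everything that we quote. Subsections \ref{subsec:cat}--\ref{subsec:sheaves} contain general facts on quotients, cubes and sheaves, and \ref{subsec:adeles} recalls the construction of the adeles. We write $\Hom$ for morphisms in a homotopy category.

\subsection{Verdier quotients and localizing invariants}\label{subsec:cat}

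Let $\Catex$ denote the $\infty$-category of small stable $\infty$-categories. A full stable subcategory $\cU$ of $\cV\in\Catex$ has a cofiber $\cV/\cU$, whose homotopy category is the Verdier quotient \cite[Theorem I.3.3]{ns}. Thus $\cV/\cU$ has the same objects as $\cV$, and the calculus of fractions \cite[Chapitre II, \S2]{verdier} gives
\begin{equation}\label{eq:fractions}
\Hom_{\cV/\cU}(P,Q)=\colim_{W\to P}\Hom_{\cV}(W,Q).
\end{equation}
The colimit is filtered. It runs over the morphisms $W\to P$ in the homotopy category of $\cV$ whose cone lies in $\cU$.

A \emph{localizing invariant} is a functor $E\colon\Catex\to\cT$ to a stable $\infty$-category that inverts idempotent completions and takes each $\cU\to\cV\to\cV/\cU$ to a fiber sequence. This is the notion of \cite{bgt} without the condition on filtered colimits. Such an $E$ preserves finite products.

\subsection{Limits of cubes}\label{subsec:cubes}

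A \emph{cube} is a functor $G$ on the poset $\cP([n])$ of subsets of $[n]$. It is \emph{constant in direction $i$} if $G(T)\to G(T\cup\{i\})$ is an equivalence for every $T$. In a stable $\infty$-category, $G$ is a limit diagram exactly when its total fiber vanishes. The total fiber is exact in $G$, and it can be computed by first taking fibers in any chosen direction (cf.\ \cite[1.2.4.15]{ha}). So a cube that is constant in some direction is a limit diagram, and so is an extension of two limit diagrams.

Let $\Delta_s$ be the category of the ordered sets $[r]$, $r\ge0$, and order-preserving injections. Let $c\colon\cP([n])\setminus\{\emptyset\}\to(\Delta_s)_{\le n}$ send a subset to its order type.

\begin{lemma}[cf.\ {\cite[\S2.2]{kim}}]\label{lem:kan}
Let $G$ be a functor from $\cP([n])\setminus\{\emptyset\}$ to an $\infty$-category with finite limits. Its right Kan extension along $c$ is given by $(c_*G)([r])\simeq\prod_{|S|=r+1}G(S)$, and $\lim c_*G\simeq\lim G$.
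\end{lemma}

\begin{proof}
A map $[r]\to c(T)$ is a choice of $S\subseteq T$ with $|S|=r+1$. The comma category that computes $(c_*G)([r])$ is therefore the disjoint union of the posets $\{T: T\supseteq S\}$, and each of these has the initial object $S$. The last claim is the transitivity of right Kan extensions.
\end{proof}

\subsection{Derived categories of sheaves}\label{subsec:sheaves}

By an \emph{$\cO_X$-algebra} we mean a sheaf $B$ of commutative $\cO_X$-algebras, not necessarily quasicoherent. Let $\cD(B)$ be the derived $\infty$-category of all sheaves of $B$-modules, and $\Perf(B)$ the subcategory of perfect complexes. Put $E(B)=E(\Perf(B))$. For $B=\cO_X$ we write $\Perf(X)$ and $E(X)$. The symbol $\otimes$ is the derived tensor product over $\cO_X$. A full stable subcategory of $\cD(\cO_X)$ is \emph{localizing} if it is closed under direct sums, and hence under all colimits. We need two standard facts.

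\begin{itemize}
\item[(S1)] For $C\in\Perf(X)$, the object $B\otimes C$ is compact in $\cD(B)$. Indeed $\Hom_B(B\otimes C,-)=H^0(X,C^{\vee}\otimes-)$, and sheaf cohomology on $X$ commutes with direct sums and vanishes above degree $n$ \cite[III.2.7, III.2.9]{hartshorne}.
\item[(S2)] A quasicoherent sheaf supported on a closed subset $Z$ lies in the localizing subcategory generated by the perfect complexes supported on $Z$. This is compact generation with supports \cite[Theorem 6.8]{rouquier}, \cite[Tag 0A9A]{stacks}.
\end{itemize}

We view a module over a local ring $\cO_x$ as a quasicoherent sheaf on $X$ by pushing it forward from $\Spec\cO_x$. The sheaf obtained from the residue field $\kappa(x)$ is denoted $k_x$. Its stalks are $\kappa(x)$ on $\overline{\{x\}}$ and zero elsewhere. In particular, if $x\in X_i$, then $x$ is the only point of dimension $\ge i$ at which $k_x$ has a nonzero stalk.

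\subsection{The cube of adeles}\label{subsec:adeles}

We follow \cite[\S2]{huber} and \cite[\S1]{groechenig}. For $\emptyset\ne T\subseteq[n]$, let $A_T$ be Beilinson's functor for the set of strict specialization chains whose set of dimensions is $T$. It takes quasicoherent sheaves to sheaves of $\cO_X$-modules, is exact, and commutes with filtered colimits. Put $A_{\emptyset}(F)=F$. If $m$ exceeds every element of $T$ and $F$ is coherent, the recursive definition reads\footnote{The factor indexed by $y$ is usually written using only the chains in $\overline{\{y\}}$. The other chains contribute zero, because $F_y/\fm_y^sF_y$ is supported on $\overline{\{y\}}$.}
\begin{equation}\label{eq:recursion}
A_{T\cup\{m\}}(F)=\prod_{y\in X_m}\ \lim_{s\ge1}\ A_T(F_y/\fm_y^sF_y).
\end{equation}
The functors $A_T$ form a cube. In the situation of \eqref{eq:recursion}, the edge $A_T(F)\to A_{T\cup\{m\}}(F)$ is induced by the maps $F\to F_y/\fm_y^sF_y$. The other edges arise from these by the recursion.

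The sheaves $A(T)=A_T(\cO_X)$ form a cube of $\cO_X$-algebras with the following properties.

\begin{itemize}
\item[(A1)] For quasicoherent $F$ we have $A(T)\otimes F\simeq A_T(F)$, naturally in $T$ and $F$. This is seen on affine opens by applying the exact adelic functor to a free resolution of $F$; see \cite[Lemma 1.10]{groechenig} and the paragraph before it.
\item[(A2)] We have $A^r_{\red}(X)=\prod_{|T|=r+1}A(T)$. For $T=\{i_0<\dots<i_r\}$, the $T$-component of the $k$-th coface map is the projection to $A(T\setminus\{i_k\})$ followed by the edge to $A(T)$ \cite[Proposition 2.1.5, Theorem 2.4.1]{huber}. In the notation of Lemma \ref{lem:kan}, $A^{\bullet}_{\red}(X)=c_*A$.
\item[(A3)] For $T\ne\emptyset$, global sections give an equivalence $\Perf(A(T))\simeq\Perf(\Gamma(X,A(T)))$ \cite[Corollary 2.23]{groechenig}. In particular $A(T)$ generates $\Perf(A(T))$ as a thick subcategory.
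\end{itemize}

As in \cite{kim}, property (A3) is what allows one to read Theorem \ref{thm:main} either for the sheaves of adeles or for their rings of global sections.

\section{The descent theorem}

In \ref{subsec:graded} we show that equivalences between the graded pieces of the support filtration can be tested on residue fields. In \ref{subsec:descent} we apply this to the adelic cube.

\subsection{Graded pieces of categories of perfect modules}\label{subsec:graded}

Fix $0\le i\le n$.

\begin{definition}[cf.\ {\cite[\S3.1]{kim}}]
Let $\Perf_{\le i}(X)$ consist of the perfect complexes whose support has dimension at most $i$. For an $\cO_X$-algebra $B$, let $\Perf_{\le i}(B)\subseteq\Perf(B)$ be the stable subcategory generated by the objects $B\otimes C$ with $C\in\Perf_{\le i}(X)$. Put $\Perf_{\le-1}=0$ and
\[
\gr_i(B)=\Perf_{\le i}(B)/\Perf_{\le i-1}(B).
\]
Base change makes these categories functorial in $B$.
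\end{definition}

\begin{lemma}\label{lem:devissage}
Let $\cL\subseteq\cD(\cO_X)$ be a localizing subcategory that contains $\Perf_{\le i-1}(X)$ and all $k_x$ with $x\in X_i$. Then $\cL$ contains $\Perf_{\le i}(X)$.
\end{lemma}

\begin{proof}
Consider quasicoherent sheaves $F$ whose stalks vanish at all points of dimension $>i$ and for which $\ell(F)=\sum_{x\in X_i}\length_{\cO_x}F_x$ is finite. An object of $\Perf_{\le i}(X)$ has finitely many nonzero cohomology sheaves. Each is of this kind, since it is coherent and the points of $X_i$ in its support are generic points of that support. So it suffices to prove $F\in\cL$, which we do by induction on $\ell(F)$.

If $\ell(F)=0$, then $F$ is a filtered union of coherent subsheaves with supports of dimension $<i$, and these lie in $\cL$ by (S2). Otherwise choose $x\in X_i$ with $F_x\ne0$ and a surjection $F_x\to\kappa(x)$. The adjoint map $u\colon F\to k_x$ has $\ell(\ker u)=\ell(F)-1$ and $\ell(\coker u)=0$. Thus $\ker u$, $\coker u$ and $k_x$ lie in $\cL$, and so does $F$.
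\end{proof}

\begin{proposition}\label{prop:excision}
Let $B\to B'$ be a map of $\cO_X$-algebras such that $B\otimes k_x\to B'\otimes k_x$ is an equivalence for all $x\in X_i$. Then $\gr_i(B)\to\gr_i(B')$ is an equivalence.
\end{proposition}

\begin{proof}
The functor is exact and takes the generators $B\otimes C$ to the generators $B'\otimes C$. It therefore suffices to show that
\begin{equation}\label{eq:hom}
\Hom_{\gr_i(B)}(B\otimes C,B\otimes N)\longrightarrow\Hom_{\gr_i(B')}(B'\otimes C,B'\otimes N)
\end{equation}
is bijective for all $C,N\in\Perf_{\le i}(X)$. Fix $C$. Formula \eqref{eq:fractions} for the source makes sense for every $N\in\cD(\cO_X)$. Namely, put
\[
H_B(N)=\colim_{W\to B\otimes C}\Hom_B(W,B\otimes N),
\]
where $W\to B\otimes C$ runs over the morphisms in the homotopy category of $\Perf_{\le i}(B)$ with cone in $\Perf_{\le i-1}(B)$. Base change gives a natural map $\theta_N\colon H_B(N)\to H_{B'}(N)$ that extends \eqref{eq:hom}. The colimit is filtered and each $W$ is compact by (S1), so $H_B$ and $H_{B'}$ are homological functors that preserve direct sums. Hence
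\[
\cL=\{N\in\cD(\cO_X):\ \theta_{N[m]}\text{ is bijective for all }m\in\mathbb{Z}\}
\]
is a localizing subcategory. It remains to verify the two hypotheses of Lemma \ref{lem:devissage}.

If $N\in\Perf_{\le i-1}(X)$, both sides of \eqref{eq:hom} vanish. So $\Perf_{\le i-1}(X)\subseteq\cL$.

Now let $N=k_x[m]$ with $x\in X_i$. Any $P\in\Perf_{\le i-1}(X)$ has $P_x\simeq0$. Hence $P^{\vee}\otimes N\simeq0$, and
\[
\Hom_B(B\otimes P,B\otimes N)=H^0(X,B\otimes P^{\vee}\otimes N)=0.
\]
So $\Hom_B(-,B\otimes N)$ vanishes on $\Perf_{\le i-1}(B)$, and it inverts every $W\to B\otimes C$ that indexes the colimit. Therefore
\[
H_B(N)=\Hom_B(B\otimes C,B\otimes N)=\Hom_{\cO_X}(C,B\otimes N),
\]
and likewise for $B'$. Under these identifications $\theta_N$ is composition with the equivalence $B\otimes N\to B'\otimes N$. So $k_x\in\cL$.
\end{proof}

\subsection{Adelic descent}\label{subsec:descent}

\begin{lemma}\label{lem:adeles}
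For $x\in X_i$, the cube $A(-)\otimes k_x$ is constant in direction $i$.
\end{lemma}

\begin{proof}
By (A1) we must show that $A_T(k_x)\to A_{T\cup\{i\}}(k_x)$ is an isomorphism when $i\notin T$. This map is the filtered colimit of the maps $A_T(F)\to A_{T\cup\{i\}}(F)$, taken over the coherent subsheaves $F\subseteq k_x$ with $F_x=\kappa(x)$. Such an $F$ has zero stalk at every point $y\ne x$ of dimension $\ge i$.

If $T$ has an element greater than $i$, then $A_T(F)$ and $A_{T\cup\{i\}}(F)$ both vanish, by \eqref{eq:recursion} with $m=\max T$. Otherwise \eqref{eq:recursion} applies with $m=i$. Only the factor $y=x$ survives, and its tower is constant, so $A_{T\cup\{i\}}(F)=A_T(k_x)$. The edge is then the map $A_T(F)\to A_T(k_x)$ induced by $F\subseteq k_x$. The colimit of these maps is an isomorphism, since $A_T$ commutes with filtered colimits.
\end{proof}

\begin{theorem}\label{thm:descent}
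Let $E\colon\Catex\to\cT$ be any localizing invariant.
\begin{enumerate}
\item[(1)] The cubes $E(\Perf_{\le i}(A(-)))$ for $0\le i\le n$, and the cube $E(A(-))$, are limit diagrams. Thus $E(X)\simeq\lim_{\emptyset\ne T\subseteq[n]}E(A(T))$.
\item[(2)] The augmentation induces an equivalence $E(X)\simeq\lim_{[r]\in(\Delta_s)_{\le n}}E(A^r_{\red}(X))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For each $i$ there is a fiber sequence of cubes
\[
E(\Perf_{\le i-1}(A(-)))\longrightarrow E(\Perf_{\le i}(A(-)))\longrightarrow E(\gr_i(A(-))).
\]
By Lemma \ref{lem:adeles} and Proposition \ref{prop:excision}, the third cube is constant in direction $i$, so it is a limit diagram. Since $\Perf_{\le-1}=0$, induction on $i$ shows that the middle cube is a limit diagram. Finally, $\Perf_{\le n}(X)=\Perf(X)$, and for $T\ne\emptyset$ the inclusion $\Perf_{\le n}(A(T))\subseteq\Perf(A(T))$ is an idempotent completion by (A3). So for $i=n$ the middle cube is $E(A(-))$.

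(2) The functor $B\mapsto E(B)$ preserves finite products, because $\Perf$ and $E$ do. By (A2) and Lemma \ref{lem:kan}, the projections $A^{|T|-1}_{\red}(X)\to A(T)$ therefore exhibit $E(A^{\bullet}_{\red}(X))$ as $c_*E(A(-))$. Hence they induce an equivalence
\[
\lim_{[r]\in(\Delta_s)_{\le n}}E(A^r_{\red}(X))\simeq\lim_{\emptyset\ne T\subseteq[n]}E(A(T)).
\]
It is compatible with the maps from $E(X)$, since the projections are maps of $\cO_X$-algebras. Now apply (1).
\end{proof}

\begin{remark}\label{rmk:sequences}
Let $T\subseteq[i-1]$. By \eqref{eq:recursion} and (A1), tensoring with $A(T\cup\{i\})$ kills every coherent sheaf supported in dimension $<i$. So $\Perf_{\le i-1}(A(T\cup\{i\}))=0$, and the equivalence $\gr_i(A(T))\simeq\gr_i(A(T\cup\{i\}))$ says that
\[
\Perf_{\le i-1}(A(T))\longrightarrow\Perf_{\le i}(A(T))\longrightarrow\Perf_{\le i}(A(T\cup\{i\}))
\]
is exact. These are the exact sequences of \cite[\S3.1]{kim}.
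\end{remark}

\begin{thebibliography}{BGT13}
\small
\bibitem[BG20]{bg} S.~Balchin and J.~P.~C.~Greenlees, \emph{Adelic models of tensor-triangulated categories}, Adv. Math. \textbf{375} (2020), 107339.
\bibitem[Bal07]{balmer} P.~Balmer, \emph{Supports and filtrations in algebraic geometry and modular representation theory}, Amer. J. Math. \textbf{129} (2007), 1227--1250.
\bibitem[Bei80]{beilinson} A.~A.~Beilinson, \emph{Residues and adeles}, Funct. Anal. Appl. \textbf{14} (1980), 34--35.
\bibitem[Bha16]{bhatt} B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. \textbf{4} (2016), 403--461.
\bibitem[BGT13]{bgt} A.~J.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013), 733--838.
\bibitem[Gro17]{groechenig} M.~Groechenig, \emph{Adelic descent theory}, Compos. Math. \textbf{153} (2017), 1706--1746.
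\bibitem[Har77]{hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.
\bibitem[Hub91]{huber} A.~Huber, \emph{On the Parshin--Beilinson adeles for schemes}, Abh. Math. Sem. Univ. Hamburg \textbf{61} (1991), 249--273.
\bibitem[Kim23]{kim} H.~Kim, \emph{Adelic descent for K-theory}, New York J. Math. \textbf{29} (2023), 1--28; arXiv:2111.07202.
\bibitem[Kim24]{kim2} H.~Kim, \emph{Some formal gluing diagrams for continuous K-theory}, arXiv:2410.00647.
\bibitem[Kon25]{konovalov} G.~Konovalov, \emph{Adelic descent for continuous localizing invariants}, arXiv:2507.20359.
\bibitem[Lur17]{ha} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[Nee92]{neeman} A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{25} (1992), 547--566.
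\bibitem[NS18]{ns} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.
\bibitem[Rou08]{rouquier} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.
\bibitem[Sta]{stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem[TT90]{tt} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.
\bibitem[Ver96]{verdier} J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).
\bibitem[Yek18]{yekutieli} A.~Yekutieli, \emph{Flatness and completion revisited}, Algebr. Represent. Theory \textbf{21} (2018), 717--736.
\end{thebibliography}

\end{document}
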